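\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newcommand{\B}{\mathbb{B}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\cc}[1]{\mathsf{#1}}

\title{Deciding Bisimilarity in Logarithmic Parallel Time\\ on Graphs of Bounded Treewidth}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Bisimilarity is $\cc{P}$-complete on finite transition systems and decidable in logarithmic space on trees. Ganardi, G\"oller and Lohrey (CSL 2016) left open whether it can be parallelised on systems of bounded treewidth, where the related simulation problem is $\cc{P}$-complete. We show that it is in $\cc{AC}^1$ on these systems, and that colour refinement and probabilistic bisimilarity are in $\cc{TC}^1$. On every minor-closed class of unbounded treewidth, bisimilarity is $\cc{P}$-complete. Our algorithm also runs in polynomial space on exponentially compressed inputs. This proves that bisimilarity of hierarchically defined systems is $\cc{PSPACE}$-complete, and so are unordered isomorphism and bisimilarity of trees given by non-linear straight-line grammars. The best previous upper bound for these three problems was $\cc{EXPTIME}$.
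\end{abstract}

\section{Introduction}

A theorem of Balc\'azar, Gabarr\'o and S\'antha~\cite{BGS92} states that bisimilarity of finite transition systems is $\cc{P}$-complete. Thus, although partition refinement computes this basic notion of behavioural equivalence in almost linear time~\cite{PT87}, no algorithm does so in polylogarithmic parallel time with polynomially many processors unless $\cc{NC}=\cc{P}$. The same holds for two weighted relatives: equivalence under colour refinement, that is, the one-dimensional Weisfeiler--Leman algorithm~\cite{Grohe99}, and probabilistic bisimilarity~\cite{LS91,CBW12}.

Ganardi, G\"oller and Lohrey~\cite{GGL16} studied which restrictions on the underlying graphs make the problem parallelisable. They proved that bisimilarity of trees is complete for logarithmic space, and that it is in $\cc{AC}^1$ if one of the two systems is a tree. For the simulation preorder, they proved $\cc{P}$-completeness already on systems of bounded pathwidth. They left open whether bisimilarity on systems of bounded treewidth is in $\cc{NC}$.

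The usual tools for bounded treewidth do not answer this question. The positions of the bisimulation game are pairs of vertices, and the pairs from two paths already form a grid. In particular, the logspace version of Courcelle's theorem~\cite{EJT10} does not apply. Nor does it suffice that a higher-dimensional Weisfeiler--Leman algorithm identifies graphs of bounded treewidth in logarithmically many rounds~\cite{GV06,LRS23}. That result concerns isomorphism, a finer relation than the ones considered here. Colour refinement itself needs linearly many rounds on a path.

A corresponding gap appears for compressed inputs. Bisimilarity of hierarchically defined systems is $\cc{PSPACE}$-hard and in $\cc{EXPTIME}$~\cite{BGS12}. Lohrey, Maneth and Peternek~\cite{LMP15} proved the same two bounds for unordered isomorphism and for bisimilarity of trees given by non-linear straight-line grammars. We know of no later improvement to any of these bounds.

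Our starting point is the method by which van Bergerem, Grohe, Kiefer and Oeljeklaus~\cite{BGKO23} simulate the deep recursion of the logic $\cc{LREC}_{=}$ with logarithmic quantifier depth. They cut a computation at a vertex, guess a short piece of information about the cut, and treat the two sides independently. By choosing cuts so that they never accumulate, they obtain a recursion of logarithmic height. This balancing goes back to tree contraction~\cite{MR85} and to shallow tree decompositions~\cite{BH98}. To use it for bisimilarity, we need a short description of what happens behind a cut.

\paragraph*{Our results}
We first answer the question of Ganardi et al.

\begin{theorem}\label{thm:main}
For every fixed $k$, bisimilarity on transition systems of treewidth at most $k$ can be computed in $\cc{AC}^1$. The stable colouring of colour refinement and probabilistic bisimilarity can be computed in $\cc{TC}^1$ on inputs of treewidth at most $k$.
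\end{theorem}

The proof rests on a locality property (Lemma~\ref{lem:local}). Consider a set $X$ of vertices with few out-neighbours outside $X$, which we call its holes. To determine bisimilarity inside $X$, it suffices to know one vertex per hole: a vertex of $X$ that is bisimilar to the hole or, if there is none, a representative among the holes. This takes $O(\log n)$ bits per hole, so we can try all possibilities. Replacing an unknown continuation by an equivalent state in front of it is familiar from decidability proofs for infinite-state systems~\cite{CHS95,Jancar12}. Here we combine that idea with balancing, and we apply it to unions of two pieces of a decomposition.

The same algorithm closes the gaps for compressed inputs.

\begin{theorem}\label{thm:compressed}
The following problems are $\cc{PSPACE}$-complete:
\begin{enumerate}
\item bisimilarity of hierarchically defined transition systems;
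\item unordered isomorphism of trees given by non-linear straight-line grammars;
\item bisimilarity of trees given by non-linear straight-line grammars.
\end{enumerate}
\end{theorem}

Our contribution to Theorem~\ref{thm:compressed} is the upper bound. Finally, we show that among minor-closed classes, bounded treewidth is the exact limit of parallelisation.

\begin{theorem}\label{thm:dichotomy}
Let $\mathcal{C}$ be a minor-closed class of graphs. Bisimilarity on transition systems whose underlying graph lies in $\mathcal{C}$ is in $\cc{AC}^1$ if $\mathcal{C}$ has bounded treewidth, and it is $\cc{P}$-complete otherwise.
\end{theorem}

\section{Preliminaries}

\subsection{Systems}

Let $(M,+,0)$ be a commutative monoid. An \emph{$M$-system} is a triple $G=(V,\chi,w)$, where $V$ is a finite set of vertices, $\chi$ is a colouring of $V$, and $w\colon V\times V\to M$ is a weight function. The \emph{order} of $G$ is $|V|$, and we fix an arbitrary linear order on $V$. For $C\subseteq V$, we write $w(u,C):=\sum_{v\in C}w(u,v)$. The \emph{underlying graph} of $G$ joins distinct vertices $u,v$ if $w(u,v)\neq0$ or $w(v,u)\neq0$.

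An equivalence relation on $V$ is \emph{stable} if any two equivalent vertices $u,v$ satisfy $\chi(u)=\chi(v)$ and $w(u,C)=w(v,C)$ for every class $C$. Since equality is symmetric and transitive, it is enough to check this on generating pairs.

\begin{lemma}\label{lem:generate}
Let $J$ be the equivalence relation generated by a set $R$ of pairs. If $\chi(u)=\chi(v)$ and $w(u,D)=w(v,D)$ for all $(u,v)\in R$ and all classes $D$ of $J$, then $J$ is stable.
\end{lemma}

In particular, the join of two stable equivalences is stable, because each of its classes is a union of classes of either one. So there is a coarsest stable equivalence, which we denote by $\sim_G$.

Let $\B:=(\{0,1\},\vee,0)$, and let $\Sigma$ be a finite set of labels, given as part of the input. We use the following instances.
\begin{itemize}
\item A $\B^\Sigma$-system is a labelled transition system, and $\sim_G$ is \emph{bisimilarity}.
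\item If $M=\N$ and $w$ is the adjacency matrix of a graph, then the classes of $\sim_G$ are the colour classes computed by \emph{colour refinement}.
\item If $M=\Q^\Sigma$ and $w$ lists transition probabilities, then $\sim_G$ is \emph{probabilistic bisimilarity}.
\end{itemize}
Numbers are written in binary. To compare vertices of two systems, we form their disjoint union.

\subsection{Treewidth and Circuits}

A \emph{tree decomposition} of a graph is a tree $D$ with a set $\beta(x)$ of vertices, called a bag, for each node $x$. Each edge must be contained in a bag, and the nodes whose bags contain a given vertex must form a non-empty subtree. Its \emph{width} is the maximum bag size minus one. The \emph{treewidth} of a system is the least width of a tree decomposition of its underlying graph. Requiring $D$ to be a path gives \emph{pathwidth}.

\begin{lemma}[\cite{EJT10}]\label{lem:ejt}
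For every fixed $k$, a tree decomposition of width at most $k$ of a given graph of treewidth at most $k$ can be computed in logarithmic space.
\end{lemma}

The class $\cc{AC}^1$ is defined by logspace-uniform Boolean circuits of polynomial size, depth $O(\log n)$ and unbounded fan-in. For $\cc{TC}^1$, threshold gates are allowed as well. Every logspace computation can be carried out in $\cc{AC}^1$. Equality of two sums of rational numbers can be tested by uniform threshold circuits of constant depth and polynomial size~\cite{HAB02}.

\section{The Separator Trees}

This section provides the decompositions along which we compute $\sim_G$. For a system $G=(V,\chi,w)$ and $X\subseteq V$, let
\[
\partial X:=\{v\in V\setminus X \mid w(u,v)\neq0\text{ for some }u\in X\},
\qquad \overline X:=X\cup\partial X .
\]
The elements of $\partial X$ are the \emph{holes} of $X$.

A \emph{separator tree} for $G$ is a rooted tree in which every node has at most three children, together with a partition of $V$ into possibly empty sets $S_t$, one for each node $t$. We write $A_t$ for the union of the sets $S_s$ over all nodes $s$ in the subtree rooted at $t$. The tree has \emph{width} at most $b$ if $|S_t|\le b$ and $|\partial A_t|\le b$ for all $t$.

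The following lemma is a version of the standard balancing argument. Its two cases correspond to the two types of nodes in~\cite{BGKO23}.

\begin{lemma}\label{lem:tree}
Fix $k$. Given a system of order $n$ and treewidth at most $k$, one can compute in logarithmic space a separator tree of width at most $2k+2$ and height $O(\log n)$.
\end{lemma}

\begin{proof}
Compute a tree decomposition $(D,\beta)$ by Lemma~\ref{lem:ejt}. After replacing nodes by paths of copies, we may assume that $D$ has maximum degree at most three. It has $n^{O(1)}$ nodes.

A \emph{region} is the node set $I$ of a subtree of $D$ such that at most two edges of $D$ leave $I$. Let $c$ be the first node of $I$ for which all components of $I-c$ have at most $|I|/2$ nodes. We choose a node $z(I)\in I$ as follows.

\emph{Case 1: At most one edge leaves $I$.} Let $z(I):=c$. Each component of $I-z(I)$ is a region of size at most $|I|/2$.

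\emph{Case 2: Two edges leave $I$.} Let $P$ be the path between their ends in $I$, and let $z(I)$ be the node of $P$ closest to $c$. No component of $I-z(I)$ contains both ends of $P$, so all components are regions. A component that avoids $c$ lies within a component of $I-c$ and has size at most $|I|/2$. A component that contains $c$ is disjoint from $P$, so only one edge leaves it.

Take the set of all nodes of $D$ as the root, and let the children of a region $I$ be the at most three components of $I-z(I)$. By the two cases, every grandchild of $I$ has size at most $|I|/2$. Hence the height is $O(\log n)$.

Let $A_I$ be the set of vertices that occur only in bags of nodes in $I$. Let $S_I$ consist of the vertices of $A_I$ that lie in $A_{I'}$ for no child $I'$. The sets $S_I$ partition $V$, and $A_I$ is their union over the subtree rooted at $I$. A vertex of $A_I$ that does not occur in $\beta(z(I))$ has all its occurrences in one component of $I-z(I)$. Thus $S_I\subseteq\beta(z(I))$. A hole of $A_I$ occurs in a bag inside $I$ and in a bag outside $I$. It therefore occurs in the bags at both ends of an edge leaving $I$, and so $|\partial A_I|\le2k+2$.

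A region is specified by one of its nodes and its leaving edges. From these data, membership in $I$ and the node $z(I)$ can be computed in logarithmic space by tree traversals. Every node $x$ of $D$ equals $z(I)$ for exactly one region $I$ of the construction. We find this region, its parent and its depth by descending from the root through the regions that contain $x$. Only the current and the previous region have to be stored.
\end{proof}

\section{From Separator Trees to Parallel Algorithms}\label{sec:algorithm}

Fix an $M$-system $G=(V,\chi,w)$ of order $n$. A \emph{guess} for a set $X\subseteq V$ is a map $g\colon\overline X\to\overline X$ that is the identity on $X$. There are at most $n^{|\partial X|}$ guesses for $X$.

A guess defines a \emph{local system} $G_g$ on the vertex set $\overline X$. The vertices of $X$ keep their colours, and every hole receives a new colour of its own. The weights are
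\[
w_g(u,v):=
\begin{cases}
w\bigl(u,g^{-1}(v)\bigr)&\text{if }u\in X,\\
0&\text{if }u\in\partial X.
\end{cases}
\]
In other words, the edges into a hole $s$ are redirected to $g(s)$, and the holes have no outgoing edges. We write $\sim_g$ for the coarsest stable equivalence of $G_g$. Each hole forms a class of $\sim_g$ by itself. For $X=V$ there is only one guess, and its local system is $G$.

The next lemma is the central step. It holds for every guess $g$, whether or not $g$ is correct for $G$. This allows us to apply it recursively without retaining earlier guesses.

\begin{lemma}\label{lem:local}
Let $Y\subseteq X\subseteq V$, and let $g$ be a guess for $X$. There is a guess $h$ for $Y$ such that for all $u,v\in Y$,
\[
u\sim_h v\iff u\sim_g v .
\]
\end{lemma}

\begin{proof}
Note that $\overline Y\subseteq\overline X$ and that $g$ is the identity on $Y$. For $s\in\partial Y$, we define $h(s)$ as follows. If some $y\in Y$ satisfies $y\sim_g g(s)$, then $h(s)$ is such a vertex $y$. Otherwise, $h(s)$ is the least $s'\in\partial Y$ with $g(s')\sim_g g(s)$. In both cases, and trivially on $Y$, we have
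\[
g(h(x))\sim_g g(x)\qquad\text{for all }x\in\overline Y .
\]
For a union $D$ of $\sim_g$-classes, let $D^*:=\{x\in\overline Y\mid g(x)\in D\}$. Then $D^*\cap Y=D\cap Y$, and $h(x)\in D^*$ holds if and only if $x\in D^*$. A vertex $u\in Y$ has weight $0$ towards all vertices outside $\overline Y$. Therefore
\begin{equation}\label{eq:transfer}
w_h(u,D^*)=w(u,D^*)=w_g(u,D)\qquad\text{for all }u\in Y .
\end{equation}

($\Leftarrow$) Let $E$ be the equivalence relation on $\overline Y$ that agrees with $\sim_g$ on $Y$ and has the holes of $Y$ as singleton classes. We show that $E$ is stable in $G_h$. Let $u,v\in Y$ with $u\sim_g v$. They have the same colour. Let $K$ be a class of $E$, and let $Z:=h(\overline Y)$. Vertices outside $Z$ receive no weight in $G_h$. So if $K\cap Z=\varnothing$, then $w_h(u,K)=0=w_h(v,K)$.

Otherwise, we claim that $K=C^*\cap Z$ for a class $C$ of $\sim_g$. By the definition of $h$, if $s\in Z$ is a hole of $Y$, then the $\sim_g$-class of $g(s)$ contains no vertex of $Y$. Moreover, distinct holes in $Z$ give distinct such classes. Hence, if $K\subseteq Y$, we can take for $C$ the class containing $K$. If $K=\{s\}$ for a hole $s\in Z$, we can take the class of $g(s)$. Now \eqref{eq:transfer} gives
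\[
w_h(u,K)=w_h(u,C^*)=w_g(u,C)=w_g(v,C)=w_h(v,C^*)=w_h(v,K).
\]
Thus $E$ is stable and is contained in $\sim_h$.

($\Rightarrow$) Let $J$ be the equivalence relation on $\overline X$ generated by $\sim_g$ and by the pairs $u\sim_h v$ with $u,v\in Y$. We check the hypothesis of Lemma~\ref{lem:generate} in $G_g$. All generating pairs consist of vertices of equal colour. Let $D$ be a class of $J$. It is a union of $\sim_g$-classes, so $u\sim_g v$ implies $w_g(u,D)=w_g(v,D)$.

The set $D^*$ consists of $D\cap Y$ and some holes of $Y$. The former set is closed under $\sim_h$, and the holes are singleton classes of $\sim_h$. Hence $D^*$ is a union of $\sim_h$-classes. For $u,v\in Y$ with $u\sim_h v$, it follows from \eqref{eq:transfer} that
\[
w_g(u,D)=w_h(u,D^*)=w_h(v,D^*)=w_g(v,D).
\]
So $J$ is stable in $G_g$ and is contained in $\sim_g$.
\end{proof}

Now fix a separator tree of width at most $b$. We will compute $\sim_g$ for every guess $g$ for every set
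\[
X=A_s\cup A_t,\qquad\text{where $s,t$ are nodes of the same depth, possibly equal.}
\]
Such a set has at most $2b$ holes. Let $S:=S_s\cup S_t$, and let $P$ be the set of children of $s$ and $t$. Then $|S|\le2b$ and $|P|\le6$, and $X$ is the disjoint union of $S$ and the sets $A_p$ for $p\in P$. Any two vertices of $X\setminus S$ lie in a common set $A_p\cup A_q$ with $p,q\in P$. This is why unions of two pieces suffice at every depth.

A \emph{proposal} for $(s,t)$ consists of
\begin{itemize}
\item a map $f\colon S\to X$, extended to $\overline X$ by the identity, and
\item a guess $h_{pq}=h_{qp}$ for $A_p\cup A_q$, for all $p,q\in P$.
\end{itemize}
There are at most $21$ unordered pairs $p,q$, including those with $p=q$. So there are at most $n^{2b}\cdot n^{42b}=n^{44b}$ proposals. A proposal defines a binary relation $R$ on $\overline X$. We put $(u,v)$ into $R$ if $f(u)=f(v)$, or if there are $p,q\in P$ with
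\[
f(u)\in A_p,\qquad f(v)\in A_q,\qquad f(u)\sim_{h_{pq}}f(v).
\]
We say that a guess $g$ for $X$ \emph{accepts} the proposal if $R$ is a stable equivalence of $G_g$.

\begin{lemma}\label{lem:merge}
For every guess $g$ for $X$, the relation $\sim_g$ is the union of the relations defined by the proposals that $g$ accepts.
\end{lemma}

\begin{proof}
Each of these relations is stable and hence contained in $\sim_g$. It remains to find a proposal that defines $\sim_g$ itself.

By Lemma~\ref{lem:local}, we can choose each $h_{pq}$ so that $\sim_{h_{pq}}$ agrees with $\sim_g$ on $A_p\cup A_q$. For $u\in S$, let $f(u)$ be a vertex of $X\setminus S$ that is $\sim_g$-equivalent to $u$, if there is one. Otherwise, let $f(u)$ be the least vertex of $S$ that is equivalent to $u$. Then $f(u)\sim_g u$ for all $u\in\overline X$, which implies that $R$ is contained in $\sim_g$.

Conversely, let $u\sim_g v$, so that $f(u)\sim_g f(v)$. If one of these two vertices is a hole, then they are equal. If one of them lies in $S$, then their class contains no vertex of $X\setminus S$, and both are its least element. In the remaining case, $f(u)\in A_p$ and $f(v)\in A_q$ for some $p,q\in P$, and $f(u)\sim_{h_{pq}}f(v)$. In all cases, $(u,v)\in R$.
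\end{proof}

Acceptance is easy to test. One checks that $R$ is an equivalence relation in which every hole is a singleton class. One then checks, for all $u,v\in X$ with $(u,v)\in R$ and all $y\in\overline X$, that $\chi(u)=\chi(v)$ and
\begin{equation}\label{eq:test}
\sum_{x\in\overline X:\ (g(x),y)\in R}w(u,x)
\;=\;
\sum_{x\in\overline X:\ (g(x),y)\in R}w(v,x).
\end{equation}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
The first part of the circuit computes the separator tree of Lemma~\ref{lem:tree}, with $b=2k+2$. It also computes the depths of the nodes and the sets $S_t$, $A_t$ and $\partial A_t$. This takes logarithmic space and hence depth $O(\log n)$.

The second part has one layer for each of the $O(\log n)$ possible depths, starting with the largest. The layer for depth $i$ has an output bit for each tuple $(s,t,g,u,v)$, where $g$ is written as a list of at most $2b$ pairs of vertices. The bit is set if $s$ and $t$ have depth $i$, the list $g$ describes a guess for $A_s\cup A_t$, and $u\sim_g v$. There are $n^{O(k)}$ such bits.

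By Lemma~\ref{lem:merge}, each bit is a disjunction over $n^{O(k)}$ proposals. The relation $R$ of a proposal is obtained in constant depth from the layer for depth $i+1$. (If $s$ and $t$ are leaves, it depends only on $f$.) The acceptance test quantifies over a constant number of vertices and evaluates \eqref{eq:test}. For $M=\B^\Sigma$, the sums are disjunctions, one for each label, so the layer is a Boolean circuit of constant depth. For $M=\Q^\Sigma$, which includes the case $M=\N$, it is a threshold circuit of constant depth.

The wiring of the layers depends only on $k$ and the size of the input, and it can be generated in logarithmic space. For the root $r$ we have $A_r=V$, so the last layer outputs $\sim_G$.
\end{proof}

Colour refinement distinguishes two graphs exactly if some class of the stable colouring of their disjoint union contains different numbers of vertices from the two graphs. Threshold gates can compare these numbers.

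\begin{corollary}
For every fixed $k$, deciding whether colour refinement distinguishes two graphs of treewidth at most $k$ is in $\cc{TC}^1$.
\end{corollary}

\section{Compressed Systems}

Lemma~\ref{lem:merge} can also be evaluated recursively, with one proposal stored for each level of the tree. We now apply this to exponentially large systems whose descriptions supply a shallow separator tree. Throughout this section, $M$ is $\B^\Sigma$ or $\N^\Sigma$.

\subsection{Hierarchical Systems}

A \emph{hierarchical description}, in the sense of~\cite{LW88}, is a sequence $H_1,\dots,H_m$ of \emph{modules}. The module $H_i$ is an $M$-system with a tuple of distinct vertices, its \emph{pins}, and a list of \emph{calls}. A call consists of an index $j<i$ and a tuple of vertices of $H_i$, one for each pin of $H_j$. This tuple may contain repetitions. The module $H_m$ has no pins.

The \emph{expansion} $G$ is obtained by starting from $H_m$ and recursively replacing each call by a fresh copy of the called module. The pins of the copy are identified with the vertices listed in the call. These vertices keep their colours, and the weights of parallel edges are added. Every vertex of $G$ is thus a non-pin vertex of exactly one copy of a module.

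\begin{lemma}\label{lem:pspace}
Given a hierarchical description with expansion $G$ and two vertices $u,v$ of $H_m$, one can decide in polynomial space whether $u\sim_G v$.
\end{lemma}

\begin{proof}
Let $N$ be the size of the description. A copy of a module is named by the sequence of calls that leads to it. Hence copies and vertices of $G$ have names of length polynomial in $N$. The vertex represented by a pin is found by following this sequence backwards. A weight of $G$ can be computed in polynomial space by enumerating all copies. Every sum $w(x,C)$ has polynomially many bits.

The copies form a rooted tree. For a copy $t$, let $S_t$ be its set of non-pin vertices. An edge with an end in $A_t$ originates in a copy in the subtree of $t$. Its other end lies in $A_t$ or is represented by a pin of $t$. So $|S_t|\le N$ and $|\partial A_t|\le N$.

If a copy $t$ has more than three children, we attach them one by one to a path of auxiliary nodes below $t$. For an auxiliary node $a$, we set $S_a:=\varnothing$. Then $A_a$ is a union of sets $A_p$ for children $p$ of $t$. Its holes are represented by vertices of the module of $t$, so there are at most $N$ of them. Each module occurs at most once on a path from the root. The result is therefore a separator tree of width at most $N$ and height $O(N)$. Its nodes have names of polynomial length, and its child relation and membership in $S_t$, $A_t$ and $\partial A_t$ are decidable in polynomial space.

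We answer a query ``$x\sim_g y$?'' for a pair $(s,t)$ of nodes by Lemma~\ref{lem:merge}. We enumerate the proposals for $(s,t)$, each of which consists of $O(N)$ vertex names. For each one, we run the acceptance test and check whether $(x,y)\in R$. This uses a constant number of loop variables and two accumulators for \eqref{eq:test}. Whenever a bit of $R$ is needed, we recompute it with at most one recursive query for a pair of children. Each level of the recursion uses polynomial space, and there are $O(N)$ levels.
\end{proof}

\subsection{Tree Grammars}

A \emph{straight-line tree grammar} has nonterminals $B_1,\dots,B_m$ and one rule $B_i(x_1,\dots,x_{r_i})\to t_i$ for each $i$. The tree $t_i$ is built from terminal symbols, the parameters $x_1,\dots,x_{r_i}$, and nonterminals $B_j$ with $j<i$. We require $r_m=0$, and the grammar denotes the tree derived from $B_m$. In a \emph{non-linear} grammar, a parameter may occur several times in $t_i$, and the derived tree can have doubly exponential size.

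\emph{Unordered isomorphism} of two such trees preserves terminal symbols and ignores the order of children. For bisimilarity, we view a tree as a $\B$-system that is coloured by its terminal symbols and has its edges directed away from the root.

\begin{lemma}[\cite{LMP15}]\label{lem:hard}
Unordered isomorphism and bisimilarity of trees given by non-linear straight-line grammars are $\cc{PSPACE}$-hard.
\end{lemma}

The \emph{unfolding} of a vertex $u$ in an acyclic $\N$-system is the tree with root colour $\chi(u)$ that has, for every $v$, exactly $w(u,v)$ copies of the unfolding of $v$ below its root.

\begin{lemma}\label{lem:grammar}
From a straight-line tree grammar, one can compute in polynomial time a hierarchical description of an acyclic $\N$-system, and a vertex of its last module whose unfolding is the derived tree, up to the order of children.
\end{lemma}

\begin{proof}
We first process the rules in order and remove projections. If the right-hand side of $B_j$ is a single parameter $x_\ell$, we replace every subtree $B_j(s_1,\dots,s_{r_j})$ in later rules by $s_\ell$ and discard $B_j$. This does not enlarge any rule. Afterwards, every node of a right-hand side other than a parameter derives a tree whose root is a terminal symbol that does not depend on the parameters. These symbols can be computed rule by rule.

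The module for $B_i$ has one vertex for each parameter and one vertex for each non-parameter node of $t_i$. The latter is coloured by the terminal symbol just described. All occurrences of a parameter are represented by the same vertex. The pins are the root of $t_i$ and the parameters, except that the last module has no pins.

A terminal node receives an edge of weight one to each of its children, with parallel edges added up. A node $y$ labelled $B_j$ gives a call to the module for $B_j$ that lists $y$ followed by the children of $y$.

The outgoing edges of a nonterminal node are supplied by the called copy through its root pin, and no copy adds outgoing edges to its parameter pins. Induction on $i$, and within $t_i$ on the height of a node, now gives the following. In every copy, the vertex of a node $y$ unfolds to the tree derived from $y$, with the unfoldings of the parameter pins substituted for the parameters. Apply this to the root of $t_m$.
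\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:compressed}]
Apply Lemma~\ref{lem:grammar} to two given grammars and merge the two last modules by disjoint union. Let $G$ be the expansion, and let $u,v$ be the two designated vertices.

In an acyclic $\N$-system, having isomorphic unfoldings is a stable equivalence. Conversely, $\sim_G$-equivalent vertices have isomorphic unfoldings, by induction on the height of the first vertex. So the two trees are isomorphic as unordered trees if and only if $u\sim_G v$.

If we replace all positive weights by $1\in\B$, then every vertex is bisimilar to the root of its unfolding. So the two trees are bisimilar if and only if $u$ and $v$ are bisimilar in the resulting hierarchical system.

Lemma~\ref{lem:pspace} now puts all three problems in $\cc{PSPACE}$. The second and third are $\cc{PSPACE}$-hard by Lemma~\ref{lem:hard}, and we have just reduced the third to the first.
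\end{proof}

\section{Planar Systems}

For the lower bound, we use acyclic $\B$-systems with a single colour. Each vertex $u$ denotes a hereditarily finite set $[u]:=\{[v]\mid w(u,v)=1\}$. Two vertices are bisimilar exactly if they denote the same set.

\begin{lemma}\label{lem:planar}
Deciding bisimilarity between vertices of two acyclic planar systems is $\cc{P}$-hard under logspace reductions, even if the second system has pathwidth at most four.
\end{lemma}

\begin{proof}
Define sets by $F_0:=\varnothing$, $T_0:=\{\varnothing\}$ and
\begin{gather*}
a_i:=\{T_i\},\qquad b_i:=\{T_i,F_i\},\qquad c_i:=\{F_i\},\\
T_{i+1}:=\{a_i,b_i,c_i\},\qquad F_{i+1}:=\{a_i,c_i\}.
\end{gather*}
If $T_i\neq F_i$, then $a_i,b_i,c_i$ are distinct, and so $T_{i+1}\neq F_{i+1}$. We can therefore use $T_i$ and $F_i$ as the truth values at level $i$. For $x,y\in\{T_i,F_i\}$, we have
\begin{align}
\{a_i,c_i,\{x,y,F_i\}\}&=
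\begin{cases}F_{i+1}&\text{if }x=y=F_i,\\ T_{i+1}&\text{otherwise,}\end{cases}\label{eq:or}\\
\{a_i,c_i,\{x,T_i\}\}&=
\begin{cases}F_{i+1}&\text{if }x=T_i,\\ T_{i+1}&\text{otherwise.}\end{cases}\label{eq:not}
\end{align}
These expressions compute disjunction and negation.

The \emph{ladder} of length $d$ has a separate vertex for each of the symbols $T_i,F_i$ with $i\le d$ and $a_i,b_i,c_i$ with $i<d$. Its edges are given by the definitions above, so each vertex denotes the set of the same name. The bags $\{T_i,F_i,a_i,b_i,c_i\}$ and $\{a_i,b_i,c_i,T_{i+1},F_{i+1}\}$, taken alternately, show that it has pathwidth at most four.

The ladder is also planar. Add all edges $T_iF_i$ to its underlying graph, and consider the part between levels $i$ and $i+1$. Draw the hexagon $a_i,T_i,b_i,F_i,c_i,F_{i+1}$, put $T_{i+1}$ inside it, and draw the edge $T_iF_i$ outside it. This is a plane drawing of the part. Consecutive parts are glued along a single edge, which preserves planarity.

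We reduce from the planar circuit value problem. By the crossover construction of Goldschlager~\cite{Gold77}, it is $\cc{P}$-complete for circuits drawn without crossings with their gates on horizontal layers $0,\dots,d$ and their wires between consecutive layers. We may use only constants, negations and binary disjunctions. A disjunction with two equal inputs copies a value to the next layer.

Represent a constant on layer $i$ by the vertex $T_i$ or $F_i$ of a private ladder. Represent any other gate on layer $i+1$ by two vertices $z,z'$. The vertex $z$ has edges to $z'$ and to copies of $a_i$ and $c_i$. The vertex $z'$ has edges to the vertices representing the inputs of the gate. It also has an edge to a copy of $F_i$ if the gate is a disjunction, and to a copy of $T_i$ if it is a negation. Each of these copies lies in a private ladder.

The wires of a gate to its inputs run downwards and all its other wires run upwards. So splitting the gate into $z$ and $z'$ preserves planarity. Each private ladder is attached at a single vertex or by a single edge, which also preserves planarity. The construction takes logarithmic space.

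By \eqref{eq:or} and \eqref{eq:not}, the vertex representing a gate on layer $i$ denotes $T_i$ if the gate is true and $F_i$ otherwise. Hence the output gate, on layer $d$, is true if and only if its vertex is bisimilar to the vertex $T_d$ of a separate ladder.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:dichotomy}]
If $\mathcal{C}$ has bounded treewidth, apply Theorem~\ref{thm:main}. Otherwise, $\mathcal{C}$ contains all planar graphs, because the graphs excluding a fixed planar minor have bounded treewidth~\cite{RS86}. Hardness then follows from Lemma~\ref{lem:planar}, applied to the disjoint union of the two systems. Membership in $\cc{P}$ holds for all finite systems~\cite{PT87}.
\end{proof}

Lemma~\ref{lem:planar} also shows that, unless $\cc{NC}=\cc{P}$, Theorem~\ref{thm:main} needs the treewidth bound on both of the compared systems. This differs from the case of trees, where a restriction on one side suffices~\cite{GGL16}.

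\section{Conclusion}

One representative per hole determines the coarsest stable equivalence inside a piece of a system. Combined with a balanced decomposition, this gives circuits of logarithmic depth for bisimilarity, colour refinement and probabilistic bisimilarity on bounded treewidth. It also gives optimal polynomial-space algorithms for hierarchical systems and non-linear tree grammars.

We have not determined the exact complexity of bisimilarity for a fixed treewidth bound, which lies between logarithmic space and $\cc{AC}^1$. Our circuits have size $n^{O(k)}$, and it would be useful to remove $k$ from the exponent. Finally, the proof of Lemma~\ref{lem:planar} uses the idempotence of union, so it says nothing about the counting case. Can the stable colouring of colour refinement be computed in $\cc{NC}$ on planar graphs?

\begin{thebibliography}{99}
\bibitem{BGS92} J.~L. Balc\'azar, J.~Gabarr\'o and M.~S\'antha. Deciding bisimilarity is P-complete. \emph{Formal Aspects of Computing} 4, 1992.
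\bibitem{BGKO23} S.~van Bergerem, M.~Grohe, S.~Kiefer and L.~Oeljeklaus. Simulating logspace-recursion with logarithmic quantifier depth. \emph{LICS}, 2023.
\bibitem{BH98} H.~L. Bodlaender and T.~Hagerup. Parallel algorithms with optimal speedup for bounded treewidth. \emph{SIAM J. Comput.} 27, 1998.
\bibitem{BGS12} R.~Brenguier, S.~G\"oller and O.~Sankur. A comparison of succinctly represented finite-state systems. \emph{CONCUR}, 2012.
\bibitem{CBW12} D.~Chen, F.~van Breugel and J.~Worrell. On the complexity of computing probabilistic bisimilarity. \emph{FoSSaCS}, 2012.
\bibitem{CHS95} S.~Christensen, H.~H\"uttel and C.~Stirling. Bisimulation equivalence is decidable for all context-free processes. \emph{Inf. Comput.} 121, 1995.
\bibitem{EJT10} M.~Elberfeld, A.~Jakoby and T.~Tantau. Logspace versions of the theorems of Bodlaender and Courcelle. \emph{FOCS}, 2010.
\bibitem{GGL16} M.~Ganardi, S.~G\"oller and M.~Lohrey. On the parallel complexity of bisimulation on finite systems. \emph{CSL}, 2016.
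\bibitem{Gold77} L.~M. Goldschlager. The monotone and planar circuit value problems are log space complete for P. \emph{SIGACT News} 9, 1977.
\bibitem{Grohe99} M.~Grohe. Equivalence in finite-variable logics is complete for polynomial time. \emph{Combinatorica} 19, 1999.
\bibitem{GV06} M.~Grohe and O.~Verbitsky. Testing graph isomorphism in parallel by playing a game. \emph{ICALP}, 2006.
\bibitem{HAB02} W.~Hesse, E.~Allender and D.~A.~M. Barrington. Uniform constant-depth threshold circuits for division and iterated multiplication. \emph{J. Comput. Syst. Sci.} 65, 2002.
\bibitem{Jancar12} P.~Jan\v{c}ar. Decidability of DPDA language equivalence via first-order grammars. \emph{LICS}, 2012.
\bibitem{LS91} K.~G. Larsen and A.~Skou. Bisimulation through probabilistic testing. \emph{Inf. Comput.} 94, 1991.
\bibitem{LW88} T.~Lengauer and E.~Wanke. Efficient solution of connectivity problems on hierarchically defined graphs. \emph{SIAM J. Comput.} 17, 1988.
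\bibitem{LRS23} M.~Levet, P.~Rombach and N.~Sieger. Logarithmic Weisfeiler--Leman and treewidth. arXiv:2303.07985, 2023.
\bibitem{LMP15} M.~Lohrey, S.~Maneth and F.~Peternek. Compressed tree canonization. \emph{ICALP}, 2015.
\bibitem{MR85} G.~L. Miller and J.~H. Reif. Parallel tree contraction and its application. \emph{FOCS}, 1985.
\bibitem{PT87} R.~Paige and R.~E. Tarjan. Three partition refinement algorithms. \emph{SIAM J. Comput.} 16, 1987.
\bibitem{RS86} N.~Robertson and P.~D. Seymour. Graph minors. V. Excluding a planar graph. \emph{J. Combin. Theory Ser. B} 41, 1986.
\end{thebibliography}

\end{document}
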